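\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\hH}{\widehat{\mathcal H}}
\newcommand{\hh}{\widehat h}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
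\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title[Generalised height pairings]{Generalised height pairings without the Beilinson--Bloch conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equations of nonabelian Chabauty in depth two are governed by a generalisation of the $p$-adic height pairing. Dogra has shown that, if the Albanese kernel of $X\times X$ is torsion, the value of this pairing on two rational points of the Jacobian of a curve $X$ can be computed from principal divisors on curves in $X\times X$. We remove the hypothesis, at the price of allowing $p$-adic coefficients. When $p$ is a prime of good reduction, we prove that the heights of such divisors span the whole target of the pairing. This gives, for every curve, an algorithm which computes the pairing to any precision whenever it is defined. If the Jacobian has no extra endomorphisms, the pairing is always defined and the algorithm returns an exact formula.
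\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $X$ be a smooth projective geometrically connected curve of genus $g\geq 2$ over a number field $K$, with Jacobian $J$, and let $V:=T_pJ\otimes \Q_p$. Two points of $J(K)$ give two extensions of $\Q_p$ by $V$, and one may ask whether they fit together into a single Galois representation with three graded pieces (a \emph{mixed extension}). The obstruction is a cup product, which is the \'etale realisation of a zero-cycle in the Albanese kernel of $Y:=X\times X$. According to the Beilinson--Bloch conjecture \cite{Bei}, this kernel is torsion. If so, the obstruction vanishes for a geometric reason, and the mixed extension can be built from a rational equivalence, that is, from principal divisors on curves in $Y$.

In this paper we show that the invariants of these mixed extensions which matter for the Chabauty--Coleman--Kim method can be expressed in terms of principal divisors whether or not the conjecture holds.

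\subsection{The pairing in quadratic Chabauty}
Fix $b\in X(K)$, and suppose that $p$ splits completely in $K$. The main case is $K=\Q$. Let $N\subset V^{\otimes 2}$ be spanned by the K\"unneth components of classes of curves on $Y_{\overline K}$. Let $W$ be either $V^{\otimes 2}/N$ or its quotient
\[
\wedge^2V/(\NS(J_{\overline K})^*\otimes\Q_p(1)),
\]
the second being the choice made in \cite[Theorem 1]{Dog}. The generalised height of Balakrishnan and Dogra \cite{BD}, modelled on Nekov\'a\v r's construction \cite{Nek1}, is a partially defined bilinear pairing $h$ on $H^1_g(K,V)\times H^1_g(K,V^*\otimes W)$ with values in
\[
\cH:=\Big(\bigoplus_vH^1_g(K_v,W)\Big)\Big/\loc H^1_g(K,W).
\]
It depends on a splitting of the Hodge filtration at each prime above $p$. It is \emph{defined} on a pair of classes when they come from a mixed extension which is de Rham above $p$ and unramified almost everywhere.

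We map $V$ to $V^*\otimes W$ by $y\mapsto(x\mapsto y\otimes x)$, so that points of $J$ can be used in either argument. The torsor of paths from $b$ to a point $Q$ of $X$ gives a mixed extension, whose height is
\[
h(Q)=h(Q-b,\,Q-b+\Delta(b))
\]
for a class $\Delta(b)$ independent of $Q$ \cite[\S2.6]{Dog}. To turn this into equations for rational points, one needs the values $h(P_1,P_2+\Delta(b))$ for $P_1,P_2\in J(K)$.

\subsection{Avoiding the Albanese kernel}
To a principal divisor $D$ on a curve $C\subset Y_{\overline K}$, Dogra attaches a height $h_C(D)\in\cH$, obtained from the fundamental group of $C$. His main theorem \cite[Theorem 1]{Dog} is that, for $K=\Q$ and \emph{assuming the Beilinson--Bloch conjecture}, there is an algorithm which writes $h(P_1,P_2+\Delta(b))$ as a rational linear combination of terms $h_C(D)$ and $h(Q)$. The algorithm searches for a rational equivalence. Such equivalences have been found for particular cycles (see \cite[\S4]{Dog} and \cite{GL}), but the conjecture is open.

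To state our result, put $U:=W^*(1)$ and $\hH:=H^1(K,U)^*$. This is a finite dimensional vector space containing $\cH$, with a norm coming from integral cohomology (\S\ref{sec:alg}). In \S\ref{sec:ext} we extend $h$ to an everywhere defined pairing $\hh$ with values in $\hH$. We consider identities
\begin{equation}\label{eq:main}
\hh(P_1,P_2+\Delta(b))=\sum_i\lambda_i\,h_{C_i}(D_i)+\sum_jn_j\,h(Q_j)+\varepsilon .
\end{equation}
Here the sums are finite, $D_i$ is a principal divisor on a smooth curve $C_i\subset Y_{\overline K}$, $Q_j\in X(\overline K)$, $n_j\in\Q$, $\lambda_i\in\Q_p$ and $\varepsilon\in\hH$. The identity is required to hold for all choices of splittings at once.

\begin{theorem}\label{thm:main}
Let $P_1,P_2\in J(K)$.
\begin{enumerate}
\item Suppose that, over some finite extension of $K$, the algebra $\End(J)\otimes\Q$ has centre $\Q$; for example, suppose $\End(J)=\Z$. Then $h(P_1,P_2+\Delta(b))$ is defined, and there is an algorithm which returns an identity \eqref{eq:main} with $\varepsilon=0$. The $C_i$ and $D_i$ do not depend on $P_1$ and $P_2$.
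\item Let $X$ be any curve with good reduction above $p$. Then an identity \eqref{eq:main} with $\varepsilon=0$ exists if and only if $h(P_1,P_2+\Delta(b))$ is defined. There is an algorithm which, whenever this is the case, returns for any given $n$ an identity \eqref{eq:main} with $\|\varepsilon\|\leq p^{-n}$.
\item For every $X$, with any reduction, there is an algorithm which returns an identity \eqref{eq:main} together with its remainder $\varepsilon$.
\end{enumerate}
\end{theorem}

The algorithms are uniform in $K$, $X$, $b$ and $p$. To return a $p$-adic quantity means to return a procedure which computes it to any precision (Definition \ref{def:comp}).

Good reduction above $p$ is the standing assumption of \cite{BD}. In that setting, part (2) replaces the Beilinson--Bloch conjecture by the weakest possible hypothesis, namely that the quantity to be computed exists. Part (1) verifies that hypothesis for a typical curve, and part (3) computes the extended pairing without it. What we give up, compared with \cite{Dog}, is the rationality of the $\lambda_i$ and the integrality of the $n_j$. In particular we prove nothing about torsion in the Chow group.

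\subsection{The span of the principal divisors}
The geometric input is the following theorem, proved in a sharper form as Proposition \ref{prop:span}.

\begin{theorem}\label{thm:span}
If $X$ has good reduction above $p$, then the heights $h_C(D)$ of principal divisors on smooth curves in $Y_{\overline K}$ span $\cH$.
\end{theorem}

We take a class $c\in H^1(K,U)$ which annihilates all the $h_C(D)$, and use weak approximation to separate the contributions of the different primes. At each prime we extend $c$ to a class on a model of $Y$, and show that it has degree zero on every curve in the special fibre. Tate's theorem on divisors over finite fields then forces it to be trivial there. Above $p$, the extension is made possible by Kim's theorem on the Zariski density of the unipotent Albanese map. The coefficients $\lambda_i$ are then found using Galois cohomology with finite coefficients.

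Several ingredients are borrowed. The heights $h_C(D)$ and the way we remove $\Delta(b)$ come from \cite{Dog}. A pairing such as $\hh$ is suggested in \cite[Remark 1]{Dog}. Our formula for it is the familiar one for the Poitou--Tate and Cassels--Tate pairings (compare \cite{Nek2}). Proposition \ref{prop:vertical} is a cohomological relative of the description of local heights away from $p$ by Betts and Dogra \cite{BeD}. Lemma \ref{lem:move} is in the style of Moret-Bailly \cite{MB}, and Lemma \ref{lem:trace} is a standard trace argument going back to Carayol \cite{Car}.

\subsection{Conventions}
Cochains are continuous, and $\equiv$ means equality of cochains modulo coboundaries. Primes are finite primes. The letter $S$ denotes a finite set of primes containing those above $p$ and those of bad reduction, enlarged when necessary, and global classes are unramified outside some such set.

We use the subspaces $H^1_e\subset H^1_f\subset H^1_g$ of \cite{BK}, with $H^1_g=H^1$ away from $p$, and we put $B_e:=B_{\cris}^{\varphi=1}$. For a de Rham representation of a $p$-adic field, $H^1_e$ is the image of the exponential map. Under local duality, $H^1_f$ is the annihilator of $H^1_f$, and $H^1_e$ is the annihilator of $H^1_g$ \cite[\S3]{BK}.

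A finite extension of $K$ is \emph{admissible} if $p$ splits completely in it, and $K^{\mathrm{ad}}\subset\overline K$ is the union of the admissible extensions. For $v\nmid p$, every finite extension of $K_v$ is a completion of an admissible extension, by Krasner's lemma and weak approximation. Finally, $o:=(b,b)\in Y(K)$, and $\Theta$ is the ample divisor $\{b\}\times X+X\times\{b\}$.

\section{The generalised height}

\subsection{Mixed extensions and local heights}
Let $A$ be an abelian variety over a field $F\supset K$, with rational Tate module $V_A$. After splitting its filtration linearly, a mixed extension with graded pieces $\Q_p,V_A,W$ becomes a triple $(\alpha,\beta,\mu)$ with
\[
\alpha\in Z^1(G_F,V_A),\quad \beta\in Z^1(G_F,V_A^*\otimes W),\quad \mu\in C^1(G_F,W),\quad d\mu=-\beta\cup\alpha .
\]
The last condition says that $(\alpha,\mu)$ is a cocycle with values in $E_\beta:=V_A\oplus W$, on which $\sigma(x,w)=(\sigma x,\sigma w+\beta(\sigma)\sigma x)$.

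Now let $F$ be a finite extension of $K_v$, and let $R$ be $V_A$ or $V_A^*\otimes W$. The weight monodromy theorem for abelian varieties has the following consequences (see \cite{Nek1} and \cite[\S2.3]{Dog}). If $v\nmid p$, then $H^i(F,R)=0$ for all $i$. If $v\mid p$, then $H^0(F,R)$, $H^2(F,R)$ and $(R\otimes B_e)^{G_F}$ vanish, and $H^1_e(F,R)=H^1_g(F,R)$.

For cocycles $\alpha,\beta$ with classes in $H^1_g$ we define a cochain $\nu(\alpha,\beta)$. If $v\nmid p$, write $\alpha=d\widetilde\alpha$ with $\widetilde\alpha\in V_A$, and put
\[
\nu(\alpha,\beta):=\beta\cup\widetilde\alpha .
\]
If $v\mid p$, fix a splitting $s:D_{\dR}(V_A)/F^0\to D_{\dR}(V_A)$. Write $\alpha=d\widetilde\alpha$ and $\beta=d\widetilde\beta$, with unique $\widetilde\alpha\in V_A\otimes B_e$ and $\widetilde\beta\in V_A^*\otimes W\otimes B_e$. Modulo $B_{\dR}^+$ the element $\widetilde\alpha$ is invariant, and so defines $\log\alpha\in D_{\dR}(V_A)/F^0$. Choose $\zeta\in W\otimes B_e$ congruent to $-\widetilde\beta(s\log\alpha)$ modulo $W\otimes B^+_{\dR}$, and put
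\[
\nu(\alpha,\beta):=\beta\cup\widetilde\alpha+d\zeta .
\]

\begin{lemma}\label{lem:nu}
The cochain $\nu=\nu(\alpha,\beta)$ has values in $W$, is well defined modulo coboundaries, and satisfies $d\nu=-\beta\cup\alpha$. If $v\mid p$, the class of $(\alpha,\nu)$ lies in $H^1_e(F,E_\beta)$. Modulo coboundaries, $\nu$ is bilinear and compatible with extension of $F$, and
\[
\nu(d\eta,\beta)\equiv\beta\cup\eta,\qquad \nu(\alpha,d\eta')\equiv-\eta'\cup\alpha .
\]
If $f:A'\to A$ respects the splittings, then $\nu(\alpha',\beta\circ f)\equiv\nu(f\alpha',\beta)$.
\end{lemma}
\begin{proof}
Suppose $v\mid p$. We use the exact sequence
\[
0\to\Q_p\to B_e\to B_{\dR}/B_{\dR}^+\to0 .
\]
It shows that $\zeta$ exists and is unique up to $W$. It also shows that $\nu$ has values in $W$, because $\nu$ vanishes modulo $B^+_{\dR}$. In $E_\beta\otimes B_e$ we have $(\alpha,\nu)=d(\widetilde\alpha,\zeta)$. If $\alpha=d\eta$ we may take $\zeta=0$, and if $\beta=d\eta'$ we may take $\zeta=-\eta'(\widetilde\alpha)$. The remaining assertions, and the case $v\nmid p$, follow directly from the formulae.
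\end{proof}

The local height of $M=(\alpha,\beta,\mu)$ is
\[
h_v(M):=[\mu-\nu(\alpha,\beta)]\in H^1(F,W).
\]
This is Nekov\'a\v r's construction with $\Q_p(1)$ replaced by $W$. By the lemma it depends only on the isomorphism class of $M$. For $v\mid p$, since $E_\beta\otimes B_e$ splits, $h_v(M)$ lies in $H^1_g$ if and only if $M$ is de Rham, and it lies in $H^1_f$ if $M$ is crystalline.

We will use one consequence of the lemma repeatedly. Suppose that $\alpha=\alpha^\circ+d\eta$ and $\beta=\beta^\circ+d\eta'$, where $\alpha^\circ=\sum x_j\alpha_j$ and $\beta^\circ=\sum y_k\beta_k$. Then
\begin{equation}\label{eq:star}
\nu(\alpha,\beta)\equiv\sum_{j,k}x_jy_k\,\nu(\alpha_j,\beta_k)+\beta\cup\eta-\eta'\cup\alpha^\circ .
\end{equation}
If the $\alpha_j$ and $\beta_k$ represent bases of $H^1_g$, then $x_j,y_k,\eta,\eta'$ are linear functions on finite dimensional spaces of cocycles. So $h_v$ is given by a polynomial formula in $(\alpha,\beta,\mu)$, and it is continuous for uniform convergence of such triples.

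\subsection{Extending the pairing}\label{sec:ext}
For $v\notin S$, weights show that every class in $H^1(K_v,U)$ is unramified, and that no nonzero class in $H^1(K_v,W)$ is. In particular $H^1(K,U):=H^1(G_{K,S},U)$ does not depend on $S$. Write $\langle c,y\rangle_v:=\inv_v(c\cup y)$. By the Poitou--Tate sequence, $(y_v)\mapsto\sum_v\langle\,\cdot\,,y_v\rangle_v$ identifies $\cH$ with a subspace of $\hH$.

Let $A$ be an abelian variety over $K$. Let $\alpha,\beta$ be cocycles of $G_{K,S}$ with classes in $H^1_g(K,V_A)$ and $H^1_g(K,V_A^*\otimes W)$, and let $\nu_v$ be the cochain attached to their restrictions to $G_{K_v}$. For $c\in Z^1(G_{K,S},U)$, the vanishing of $H^3(G_{K,S},\Q_p(1))$ gives a cochain $\epsilon$ with $d\epsilon=c\cup\beta\cup\alpha$. Define
\begin{equation}\label{eq:hhat}
\hh(\alpha,\beta)(c):=\sum_{v\in S}\inv_v(\epsilon-c\cup\nu_v).
\end{equation}

\begin{proposition}\label{prop:ext}
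Formula \eqref{eq:hhat} defines a bilinear pairing
\[
\hh:H^1_g(K,V_A)\times H^1_g(K,V_A^*\otimes W)\to\hH .
\]
The height $h(\alpha,\beta)$ is defined if and only if $\hh(\alpha,\beta)\in\cH$, and then the two are equal.
\end{proposition}
\begin{proof}
Each $\epsilon-c\cup\nu_v$ is a cocycle. The sum is independent of $\epsilon$ by the reciprocity law, and is therefore trilinear. It is independent of $S$ because the cocycle at an additional prime is unramified. If $c=du$, take $\epsilon=u\cup\beta\cup\alpha$; the local cocycles are then $-d(u\cup\nu_v)$, so the sum is zero.

If $M=(\alpha,\beta,\mu)$ is a global mixed extension, we may take $\epsilon=c\cup\mu$, and we obtain $\sum_v\langle c,h_v(M)\rangle_v$. So $\hh$ agrees with $h$ where the latter is defined. Taking $\mu=\beta\cup\eta$ or $\mu=-\eta'\cup\alpha$ shows that $\hh$ vanishes when $\alpha$ or $\beta$ is a coboundary.

Conversely, suppose that $\hh(\alpha,\beta)$ is represented by $(y_v)\in\bigoplus_{v\in S}H^1_g(K_v,W)$. It then kills every $c$ which is locally trivial on $S$. For such $c$, \eqref{eq:hhat} is Tate's formula for the Poitou--Tate pairing of $c$ with the locally trivial class $[\beta\cup\alpha]\in H^2(G_{K,S},W)$ \cite[I, \S4]{Mil}. That pairing is perfect, so $\beta\cup\alpha=-d\mu$ for some $\mu$. The family $([\mu-\nu_v]-y_v)_{v\in S}$ annihilates $H^1(K,U)$, so it comes from $H^1(G_{K,S},W)$. Subtracting a global cocycle from $\mu$, we get a mixed extension whose local heights are the $y_v$. It is de Rham because $y_v\in H^1_g$.
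\end{proof}

For classes over a finite extension $L$ of $K$, we form the pairing over $L$, restrict the resulting functional to $H^1(K,U)$, and divide by $[L:K]$. By \eqref{eq:hhat} the result, still denoted $\hh$, is unchanged if $L$ is enlarged or the classes are conjugated. If the height is defined over $L$, the result lies in $\cH$, being represented by corestrictions of local heights, and we denote it by $h$.

We thus have two Galois invariant linear maps on $J(K^{\mathrm{ad}})^{\otimes2}\otimes\Q_p$. The first is $\hh$. The second, with values in $\cT:=\bigoplus_{v\mid p}H^1_f(K_v,V)^{\otimes2}$, is given for $P,Q\in J(L)$ and $L$ admissible by
\[
\tau(P\otimes Q)_v:=\frac1{[L:K]}\sum_{w\mid v}\kappa_w(P)\otimes\kappa_w(Q),
\]
where $\kappa_w$ is the Kummer map over $L_w=K_v$. We will see that $\tau$ controls the dependence of $\hh$ on the splittings.

\subsection{Heights of principal divisors}
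\begin{definition}
A \emph{test curve} over an admissible field $L$ is a smooth curve $C\subset Y_L$ which contains $o$ and belongs to $|m\Theta|$ for some $m>0$. A \emph{test divisor} is a principal divisor on a test curve $C$, supported on $C(K^{\mathrm{ad}})$.
\end{definition}
Write $J_C$ for the Jacobian of a test curve, $V_C$ for its rational Tate module, and $f_1,f_2$ for the projections to $X$ and the maps they induce. By the Lefschetz theorem, $C$ is geometrically connected and $(f_1,f_2):V_C\to V\oplus V$ is surjective. Above $p$ we choose splittings for $V_C$ which are respected by $f_1$.

We recall the construction of \cite[\S\S2.6--2.7]{Dog}. The universal unipotent local system of depth two on $(C,o)$ has graded pieces $\Q_p$, $V_C$ and $V_C^{\otimes2}/\Q_p(1)$. The map $f_2\otimes f_1$ sends $\Q_p(1)$ into $N$, so we can push out to get a local system $E_C$ with graded pieces $\Q_p,V_C,W$. Its fibres $E_C(z)$ are de Rham above $p$ \cite{DN}. At primes of good reduction for $C$ and $X$ they are unramified or, above $p$, crystalline \cite{Ols}. For a test divisor $D=\sum n_zz$, put
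\[
h_C(D):=\sum n_z\,h(E_C(z))\in\cH,\qquad [D]:=\sum n_z\,(f_1z-b)\otimes(f_2z-b).
\]

As a representation of $\pi_1(C)$, the local system $E_C$ is a triple $(\kappa_C,\beta,\mu)$, where $\kappa_C$ is the Kummer cocycle of $z\mapsto z-o$. Put $\kappa_i:=f_i\kappa_C$. The geometric fundamental group acts by left multiplication, so $\beta$ agrees on it with $\kappa_2\circ f_1$. The difference is inflated from a Galois cocycle $\delta$ with values in $V_C^*\otimes W$, whose class lies in $H^1_g$ because $E_C(o)$ is de Rham. Thus
\begin{equation}\label{eq:mu}
d\mu=-\kappa_2\cup\kappa_1-\delta\cup\kappa_C .
\end{equation}
We write $\kappa_C(z)$, $\mu(z)$ and so on for pullbacks along the section of $\pi_1(C)$ given by a point $z$.

\begin{lemma}[{compare \cite[Lemma 13]{Dog}}]\label{lem:div}
For a test divisor, $h_C(D)=\hh([D])$. For a test curve $C$ over $K$, the function $z\mapsto h_v(E_C(z))$ is continuous on $C(K_v)$.
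\end{lemma}
\begin{proof}
By Lemma \ref{lem:nu} and Proposition \ref{prop:ext},
\[
h(E_C(z))=\hh(\kappa_1(z),\kappa_2(z))+\hh(\kappa_C(z),\delta).
\]
The second term sums to zero over a principal divisor. For continuity, recall that the fibres of a finite \'etale cover of $C_{K_v}$ are locally constant on $C(K_v)$. So as $z\to z_0$ the sections can be chosen in such a way that the triples describing $E_C(z)$ converge uniformly to the one describing $E_C(z_0)$. Now apply \eqref{eq:star}.
\end{proof}

\section{Principal divisors and algebraic cycles on special fibres}
Let $\cS\subset\cT\oplus\cH$ be the span of the vectors $(\tau([D]),h_C(D))$, as $D$ runs over all test divisors. Theorem \ref{thm:span} follows from part (2) of the next statement.

\begin{proposition}\label{prop:span}
\begin{enumerate}
\item Under the hypothesis of Theorem \ref{thm:main}(1), $\cS=\cT\oplus\hH$. In particular $\cH=\hH$.
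\item If $X$ has good reduction above $p$, then $\cS=\cT\oplus\cH$.
\item In all cases $\cS$ surjects onto $\cT$.
\end{enumerate}
\end{proposition}

Throughout this section we fix a pair $(B,c)\in\cT^*\oplus H^1(K,U)$ which annihilates $\cS$. Write $B=(B_v)$, with $B_v:=0$ for $v\nmid p$, and let $c_v$ be the localisation of $c$. The assumption is preserved if we replace $K$ by an admissible extension, restricting $c$ and putting $B_w:=B_v$ for $w\mid v$.

\subsection{Reduction to a local problem}
Let $C$ be a smooth projective geometrically connected curve of positive genus over $F=K_v$, with a point $o\in C(F)$. Call a divisor \emph{split} if it is supported on $C(F)$.

\begin{lemma}\label{lem:move}
The classes $D-\deg(D)o$, for $D$ effective and split, form an open subgroup $J_C^{\mathrm{sp}}$ of $J_C(F)$. There is an effective split divisor $R$ such that every split divisor $D\geq R$ is a limit of reduced split divisors linearly equivalent to $D$. For $x\in J_C^{\mathrm{sp}}$, $D_0$ effective and split, and all large $n$, the class $x+no$ contains a split divisor $D\geq D_0+R$.
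\end{lemma}
\begin{proof}
Let $g'$ be the genus. Since $C(F)$ is infinite, there is a point $r\in C(F)^{g'}$ at which $C^{g'}\to J_C$ is \'etale. Hence $J_C^{\mathrm{sp}}$ is a subsemigroup of a profinite group with nonempty interior, and so is an open subgroup.

Put $R:=3\sum r_i$. If $D=\sum_{i=1}^nz_i\geq R$, then the tuple $(z_i)$ contains three disjoint copies of $r$. Near this tuple the fibre of $C(F)^n\to J_C(F)$ is a manifold, on which the entries outside any one of the copies are local coordinates. Any two indices miss one of the copies, so each condition $z_i=z_j$ with $i\neq j$ is nowhere dense in the fibre. This gives the second assertion. For the third, use that $J_C^{\mathrm{sp}}$ is a group, and add copies of $o$ to adjust the degree.
\end{proof}

Call a function on $C(F)$ \emph{affine} if it has the form $z\mapsto a+\psi(z-o)$, with $a\in\Q_p$ and $\psi:J_C(F)\to\Q_p$ a continuous homomorphism. Affine functions form a finite dimensional space. They are constant if $v\nmid p$, and if $v\mid p$ they are the polynomials of degree at most one in $\kappa_C(z)\in H^1_f(F,V_C)$.

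A continuous function which sums to zero over every split principal divisor is affine. Indeed it induces a homomorphism on $J_C^{\mathrm{sp}}$, which is continuous near the image of $r$ and extends uniquely to $J_C(F)$. Likewise a locally constant affine function is constant, since $\psi$ then kills an open subgroup.

\begin{lemma}\label{lem:local}
For every test curve $C$ over $K$ and every prime $v$, the function
\[
\ell_v(z):=\langle c,h_v(E_C(z))\rangle_v+B_v(\kappa_1(z)\otimes\kappa_2(z))
\]
is affine on $C(K_v)$.
\end{lemma}
\begin{proof}
Enlarge $S$ to contain $v$ and the primes of bad reduction for $C$. The local heights of algebraic points of $C$ vanish outside $S$, being unramified. For $w\in S$, let $\Omega_w$ be the set of reduced split divisors in the projective space $|no|(K_w)$. It is open, it is nonempty for large $n$ by Lemma \ref{lem:move}, and the additive extension of $\ell_w$ is continuous on it.

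If two $K$-rational divisors lie in every $\Omega_w$, their difference is a test divisor. By our assumption on $(B,c)$, the function $\sum_{w\in S}\ell_w$ takes the same value on both. By weak approximation it is constant on $\prod_w\Omega_w$. Hence $\ell_v$ is constant on $\Omega_v$.

Now let $D^+$ and $D^-$ be linearly equivalent effective split divisors over $K_v$. For large $n$ there is a split $D'\geq R$ with $D^\pm+D'\sim no$. Both divisors $D^\pm+D'$ are limits of elements of $\Omega_v$, so $\ell_v(D^+)=\ell_v(D^-)$ by Lemma \ref{lem:div}.
\end{proof}

\begin{lemma}\label{lem:B}
Let $v\mid p$. If $\langle c,h_v(E_C(z))\rangle_v$ vanishes on $C(K_v)$ for some test curve $C$ over $K$, then $B_v=0$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:local}, the quadratic form $B_v(f_1x\otimes f_2x)$ on $H^1_f(K_v,V_C)\simeq\operatorname{Lie}J_C$ agrees with a polynomial of degree at most one at all points $x=\kappa_C(z)$. Near $o$, the coordinates of $\kappa_C(z)$ are the formal integrals of a basis of regular differentials. By Ostrowski's theorem, integrals of elements of a differential field are algebraically independent unless some nontrivial constant linear combination of them lies in the field. No nonzero regular differential is exact, so the quadratic form is zero. As $(f_1,f_2)$ is surjective, $B_v=0$.
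\end{proof}

\subsection{Vertical divisors}
Let $F=K_v$, with ring of integers $\cO$ and residue field $k$, and let $\chi\in H^1(\cO,\Z_p)$ be the unramified character sending Frobenius to $1$. We use fppf cohomology, which agrees with \'etale cohomology where $p$ is invertible, and we abbreviate
\[
H^i(-):=H^i\big(R\varprojlim R\Gamma(-,\mu_{p^n})\big)\otimes\Q .
\]
Relative cohomology is defined by the mapping fibre of pullback. Let $C$ be a test curve over $K$, viewed over $F$, and let $\cC$ be a regular proper model of it over $\cO$.

\begin{lemma}\label{lem:H3}
Every $\theta\in H^3(\cC)$ has the form $\chi\cup c_1(\cL)$ with $\cL\in\Pic(\cC)\otimes\Q_p$. It determines, and is determined by, the degrees $\deg_\Gamma\theta:=\deg\cL|_\Gamma$ on the components $\Gamma$ of $\cC_k$.
\end{lemma}
\begin{proof}
Let $\cC'$ be the base change to $\cO^{\mathrm{ur}}$. By Artin's theorem, $H^i(\cC',\mathbb G_m)=0$ for $i\geq2$ \cite[\S3]{Gro}. The Kummer and Hochschild--Serre sequences therefore give
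\[
H^3(\cC,\mu_{p^n})=H^1(k,\Pic(\cC')/p^n).
\]
The group $\Pic(\cC')$ is an extension of the lattice $M$ of multidegrees by a group $P^0$. As $C(F)\neq\emptyset$, this is the group of $\cO^{\mathrm{ur}}$-points of the identity component of the N\'eron model of $J_C$ \cite[\S9.5]{BLR}. It has trivial cohomology in positive degrees by Lang's theorem and smoothness. Since $k$ has cohomological dimension one, it follows that $H^1(k,P^0/p^n)=0$. Passing to the limit,
\[
H^3(\cC)=H^1(k,M\otimes\Q_p)=\chi\cup(M\otimes\Q_p)^{G_k}.
\]
Finally, $\Pic(\cC)$ spans $(M\otimes\Q_p)^{G_k}$, as one sees by taking norms.
\end{proof}

Note that $\deg_\Gamma\theta$ can be read off from the pullback of $\theta$ to the normalisation $\widetilde\Gamma$, using the maps $H^3(\widetilde\Gamma)\to H^1(k,H^2(\widetilde\Gamma_{\overline k}))\to H^1(k,\Q_p)=\Q_p\chi$.

Let $Z\subset C(F)$ be finite and nonempty, and let $\cZ\to\cC$ be the disjoint union of the corresponding sections. As $H^2(\cZ)=H^3(\cZ)=0$, a class of degree three on any scheme to which $\cZ$ maps lifts uniquely to cohomology relative to $\cZ$. We obtain maps
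\[
r_Z:H^3(\cC)=H^3(\cC,\cZ)\to H^3(C,Z),\qquad \partial:\Q_p^Z=H^2(Z)\to H^3(C,Z).
\]
Since $C$ is a $K(\pi,1)$, its cohomology relative to $Z$ is computed by pairs $(\phi,(\phi_z))$, where $\phi$ is a cochain of $\pi_1(C)$ and the $\phi_z$ are cochains of $G_F$ of degree one less. The differential is $(d\phi,(\phi(z)-d\phi_z))$, and $\partial(\phi_z)=(0,(\phi_z))$. Put $\nu_z:=\nu(\kappa_1(z),\kappa_2(z))$ and
\[
\omega_Z:=\big(c\cup\kappa_2\cup\kappa_1,\ (c\cup\nu_z)\big)\in H^3(C,Z).
\]

\begin{proposition}\label{prop:vertical}
Suppose $B_v=0$. Let $C^\circ\subset C(F)$ be nonempty, and let $\theta\in H^3(\cC)$ satisfy $r_Z(\theta)=\omega_Z$ for all finite nonempty $Z\subset C^\circ$. Then there is a vertical divisor $\Phi$ on $\cC$, with coefficients in $\Q_p$, such that
\begin{enumerate}
\item $\Phi\cdot\Gamma=\deg_\Gamma\theta$ for every component $\Gamma$ of $\cC_k$;
\item the intersection number $z\mapsto\Phi\cdot z$ agrees on $C^\circ$ with an affine function.
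\end{enumerate}
\end{proposition}
\begin{proof}
We compute the two sides of $r_Z(\theta)=\omega_Z$. As $H^2(F,V_C^*(1))=0$, there is a cochain $\rho$ with $d\rho=-c\cup\delta$. By \eqref{eq:mu},
\[
c\cup\kappa_2\cup\kappa_1=d(c\cup\mu+\rho\cup\kappa_C).
\]
Writing $\nu_z':=\nu(\kappa_C(z),\delta)$, we deduce that
\[
\omega_Z=-\partial\Big(c\cup(\mu(z)-\nu_z-\nu_z')+\big(c\cup\nu'_z+\rho\cup\kappa_C(z)\big)\Big).
\]
The first summand has invariant $\ell_v(z)$, which is affine by Lemma \ref{lem:local}. The class of the second is linear in the cocycle $\kappa_C(z)$, and is represented by $-d(\rho\cup\eta)$ when that cocycle is $d\eta$. So its invariant is affine as well. Hence $\omega_Z$ is the image under $\partial$ of an affine function.

In particular $\theta|_C=0$. Write $\theta=\chi\cup c_1(\cL)$. The image of $\theta|_C$ in $H^1(F,H^2(C_{\overline F}))$ is $\deg(\cL|_C)\chi$, so $\cL|_C$ has degree zero. The kernel of the intersection matrix of $\cC_k$ is spanned by the fibre. Therefore some vertical $\Phi$ has the same multidegree as $\cL$. This is (1), and Lemma \ref{lem:H3} gives $\theta=\chi\cup c_1(\Phi)$.

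Let $\Psi$ be a vertical divisor with integer coefficients, and trivialise $\cO_{\cC}(\Psi)$ along $\cZ$. On $C$ this bundle has a canonical trivialisation, which differs from the chosen one at $z$ by some $t_z\in F^\times$ of valuation $\Psi\cdot z$. Its class in $H^2(C,Z)$ is thus, up to sign, the boundary of $(t_z)\in H^1(Z)$. The invariant of $\chi\cup t_z$ is the valuation of $t_z$, up to sign. By linearity,
\[
r_Z(\theta)=\pm\partial\big((\Phi\cdot z)_z\big).
\]

The kernel of $\partial$ consists of evaluations of classes in $H^2(C)$. These are affine, since the pairing of Brauer classes with divisors factors through $\Pic(C)$. So $\Phi\cdot z$ agrees with an affine function on every finite $Z\subset C^\circ$. By finite dimensionality, one affine function works for all $Z$.
\end{proof}

We will combine this with the following observation:
\begin{itemize}
\item[$(*)$] if $\Phi$ is supported on a proper subset of the components of $\cC_k$, and has intersection number zero with each member of that subset, then $\Phi=0$.
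\end{itemize}
Indeed the intersection matrix of the subset is negative definite, hence invertible over $\Q_p$.

\subsection{Primes away from $p$}
\begin{proposition}\label{prop:away}
If $v\nmid p$, then $c_v=0$.
\end{proposition}
\begin{proof}
Restriction to a finite extension is injective on $H^1(K_v,U)$. After an admissible extension, we may therefore assume that $X$ has a regular semistable model $\cX$ over $\cO$, with smooth geometrically irreducible components and rational nodes. Let $I$ be the inertia group. By Faltings' semisimplicity theorem \cite{Fal}, $U$ is a summand of $\End(V)$. So Frobenius acts semisimply on it, and $U_I(-1)$ has positive weights. Hence
\[
c_v=\chi\cup u,\qquad u\in\Hom_{G_F}(W,\Q_p(1)),
\]
and we must show $u=0$.

\emph{Step 1: extending $u$ to a model.} Blowing up in turn the components of the special fibre of $\cX\times_{\cO}\cX$ gives a regular projective strictly semistable model $\cY$ of $Y$ \cite[\S6]{GS}. The effect is to replace each pair of nodes by a projective line. The components $Y_i$ of $\cY_k$ are products of two curves, blown up at finitely many points. Let $\cX^\circ$ be the smooth locus of $\cX$ and let $\cY^\circ:=\cX^\circ\times_{\cO}\cX^\circ\subset\cY$. Its complement is a finite union of curves, so it has codimension two, and $H^2(\cY)=H^2(\cY^\circ)$ by purity \cite{Fuj}.

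Let $j$ be the inclusion of the generic point of $\operatorname{Spec}\cO$, and let $\cV$ denote the \'etale sheaf $j_*V$ and its pullbacks. By smooth base change, the obstruction to extending the Kummer class in $H^1(X_F,V)$ to $H^1(\cX^\circ,\cV)$ lies in $H^0(\cX_k^\circ,V_I(-1))$. This group vanishes, since $V_I(-1)$ has weights in $\{1,2\}$. Pulling back along the two projections gives $\widetilde\kappa_1,\widetilde\kappa_2\in H^1(\cY^\circ,\cV)$. Put
\[
\theta_0:=u(\widetilde\kappa_2\cup\widetilde\kappa_1)\in H^2(\cY^\circ)=H^2(\cY).
\]
Under the K\"unneth decomposition, its restriction to $Y_{\overline F}$ corresponds to $u$.

\emph{Step 2: $\theta_0$ has degree zero on every irreducible curve $\gamma\subset\cY_k$ which meets $\cY^\circ$.} There is an ample line bundle on $\cY$ whose generic fibre is a multiple of $\Theta$. (A suitable multiple of $b$ plus a vertical divisor is ample on $\cX$, and the centres of the blow-ups are vertical.) A high power of it has a section which vanishes on $\gamma$ and on the closure of $o$, but not identically on any $Y_i$ or on any curve in $\cY-\cY^\circ$. Among the sections over $F$ vanishing at $o$, these conditions are $v$-adically open. By Bertini's theorem and density, they hold for the equation of a test curve $C$ over $K$. The closure of $C$ in $\cY$ then contains $\gamma$, and every component of its special fibre meets $\cY^\circ$.

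Over a finite extension $F'$ of $F$, the curve $C$ has a regular semistable model $\cC$ which maps to $\cY$ \cite{Liu}. Let $C^\circ\subset C(F')$ be the set of points which specialise into $\cY^\circ$. After an unramified extension of $F'$, every component of the special fibre of $\cC$ which is not contracted in $\cY$ meets a section from $C^\circ$. Since $F'$ is a completion of an admissible field, Proposition \ref{prop:vertical} is available over $F'$. We apply it to the pullback $\theta$ of $\chi\cup\theta_0$.

To check its hypothesis, let $Z\subset C^\circ$. As $V^I$ has negative weights, $H^*(\cZ,\cV)=0$, so $\widetilde\kappa_1$ lifts to $H^1(\cY^\circ,\cZ;\cV)$. On $(C,Z)$ this lift becomes the unique lift $(\kappa_1,(\widetilde\alpha_z))$ of $\kappa_1$, where $d\widetilde\alpha_z=\kappa_1(z)$. Its product with $\chi\cup u(\widetilde\kappa_2)$ lifts $\chi\cup\theta_0$ to $H^3(\cY^\circ,\cZ)$. By uniqueness, this is the restriction of the lift in $H^3(\cY,\cZ)$. Therefore
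\[
r_Z(\theta)=\big(c\cup\kappa_2\cup\kappa_1,\ (c\cup\kappa_2(z)\cup\widetilde\alpha_z)\big)=\omega_Z .
\]

We obtain a divisor $\Phi$ with $\Phi\cdot z$ constant on $C^\circ$. After subtracting a multiple of the fibre, $\Phi$ is supported on contracted components. On these $\theta$ has degree zero, so $\Phi=0$ by $(*)$. Hence $\theta$ has degree zero on a component dominating $\gamma$, which proves the claim.

\emph{Step 3.} By Tate's theorem for products of curves \cite[Theorem 4]{Tat}, which is unaffected by blowing up points, every Frobenius invariant class in $H^2(Y_{i,\overline k})$ is a $\Q_p$-linear combination of divisor classes on $Y_i$. Every divisor on $Y_i$ is linearly equivalent to a combination of curves meeting $\cY^\circ$. So by Step 2 the restriction of $\theta_0$ to $Y_{i,\overline k}$ is numerically trivial, hence zero. By the Mayer--Vietoris spectral sequence, the kernel of $H^2(\cY_{\overline k})\to\bigoplus_iH^2(Y_{i,\overline k})$ has negative weights, so $\theta_0$ vanishes on $\cY_{\overline k}$. By proper base change it vanishes on $Y_{\overline F}$. Thus $u=0$.
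\end{proof}

\subsection{Primes above $p$}
In this subsection $v\mid p$, so that $F=\Q_p$, and $X$ has a smooth proper model $\cX$ over $\Z_p$. Put $\cY:=\cX\times_{\Z_p}\cX$. We use Poonen's Bertini theorem \cite[Theorem 1.2]{Poo} in the following form: every sufficiently high multiple of a very ample class on $\cY_k$ contains a smooth curve through the reduction $\overline o$ of $o$, with any prescribed tangent direction there.

\begin{lemma}\label{lem:f}
We have $c_v\in H^1_f(F,U)$ and $B_v=0$.
\end{lemma}
\begin{proof}
Lifting and approximating a curve given by Poonen's theorem, we find a test curve $C$ over $K$ with good reduction at $v$. Let $\Pi$ be the two-step quotient of the $\Q_p$-unipotent fundamental group of $(C_{\overline F},o)$. By Kim's theorem, the classes of the path torsors of the points of $C(F)$ are Zariski dense in the variety $H^1_f(F,\Pi)\simeq\Pi^{\dR}/F^0$ (see \cite[Theorem 1]{Kim1}, and \cite{Kim2} for the isomorphism).

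Twisting $E_C(o)$ by a $\Pi$-torsor gives a mixed extension, and twisting by the path torsor of $z$ gives $E_C(z)$. By \eqref{eq:star}, the formula for $\ell_v$ therefore defines a regular function on $H^1_f(F,\Pi)$. By Lemma \ref{lem:local} and density, this function factors through $H^1_f(F,V_C)$.

The group $H^1_f(F,[\Pi,\Pi])$ acts on the fibres of $H^1_f(F,\Pi)\to H^1_f(F,V_C)$. It translates the local height through the map
\[
[\Pi,\Pi]=\wedge^2V_C/\Q_p(1)\to W,\qquad x\wedge x'\mapsto f_2x\otimes f_1x'-f_2x'\otimes f_1x .
\]
This map is surjective because $(f_1,f_2)$ is. It remains surjective on $H^1_f=D_{\dR}/F^0$. Hence $c_v$ annihilates $H^1_f(F,W)$, which is the first assertion. Since each $E_C(z)$ is crystalline, Lemma \ref{lem:B} now gives the second.
\end{proof}

It remains to pass from $H^1_f$ to $H^1_e$. Let $\cG$ be the $p$-divisible group of $J$ over $\Z_p$, and let $\cG^\vee$ be its dual, with rational Tate module $V^\vee=V^*(1)$. We regard $U$ as a direct summand of $\Hom(V,V^\vee)$, by $u(y)(x)=u(y\otimes x)$.

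\begin{lemma}\label{lem:pdiv}
A nonzero multiple of $c_v$ is the class of an extension
\[
0\to\cG^\vee\to\cE\to\cG\to0
\]
of $p$-divisible groups over $\Z_p$, whose special fibre is the twist of the split extension by the cocycle $\chi u$, for some $u\in\Hom(J_k,J_k^\vee)\otimes\Z_p$. If $u=0$, then $c_v\in H^1_e(F,U)$.
\end{lemma}
\begin{proof}
By Tate's theorem at $p$ \cite{WM}, $\Hom(J_k,J_k^\vee)\otimes\Z_p=\Hom(\cG_k,\cG_k^\vee)$. Let $\mathbf D:=D_{\cris}(\Hom(V,V^\vee))$. Frobenius is semisimple on $\mathbf D$, so for the representation $\Hom(V,V^\vee)$ we have
\[
H^1_f/H^1_e\simeq \mathbf D/(1-\varphi)\mathbf D\simeq \mathbf D^{\varphi=1}=\Hom(\cG_k,\cG_k^\vee)\otimes\Q .
\]
The first map sends a crystalline extension to its underlying extension of $\varphi$-modules. By the crystalline comparison theorem for $p$-divisible groups, an extension $\cE$ as in the statement has image $\pm u$. This proves the last assertion.

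The classes of such extensions form a $\Z_p$-submodule of $H^1_f$, and it suffices to show that it spans. Any $u$ has a nonzero multiple which lifts to $\Z/p^2$, and for this multiple the twisted extension is defined over $\Z/p^2$. The ideal $p^2\Z_p$ has topologically nilpotent divided powers, also when $p=2$. By Grothendieck--Messing theory \cite{Mes}, the lifts of the extension to $\Z_p$ correspond to the lifts of its Hodge filtration compatible with those of $\cG$ and $\cG^\vee$. These exist, and form a torsor under a lattice in $\mathbf D/F^0$. So our classes span $H^1_f/H^1_e$, and those with $u=0$ span $\exp(\mathbf D/F^0)=H^1_e$.
\end{proof}

\begin{proposition}\label{prop:p}
If $v\mid p$ is a prime of good reduction, then $c_v\in H^1_e(F,U)$.
\end{proposition}
\begin{proof}
Rescale $(B,c)$ so that $c_v$ is the class of $\cE$. We must show $u=0$.

\emph{Step 1: a class on $\cY$.} The Kummer sequence of the abelian scheme extending $J$ gives classes $\widetilde\kappa_1,\widetilde\kappa_2\in H^1(\cY,T_p\cG)$. Let $\partial_{\cE}$ be the connecting map of $\cE$, and put
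\[
\theta:=\partial_{\cE}(\widetilde\kappa_2)\cup\widetilde\kappa_1\in H^3(\cY).
\]
On the generic fibre $\partial_{\cE}$ is cup product with $c$, and on the special fibre it is cup product with $\chi u$. The Weil pairing of the Kummer classes of an abelian scheme and its dual is, up to sign, the Chern class of the Poincar\'e bundle. Hence
\[
\theta|_{\cY_k}=\pm\chi\cup c_1(\cL_u),
\]
where $\cL_u\in\Pic(\cY_k)\otimes\Z_p$ is the divisorial correspondence attached to $u$.

\emph{Step 2: if $\cC\to\cY$ is a regular model of a test curve, then $r_Z(\theta)=\omega_Z$ for all $Z\subset C(F)$.} The group $H^2(\Z_p,T_p\cG^\vee)$ vanishes \cite[III, \S1]{Mil}. So for $z\in Z$ the class $\widetilde\kappa_2(z)$ lifts to $H^1(\Z_p,T_p\cE)$. These lifts trivialise $\partial_{\cE}(\widetilde\kappa_2)$ along $\cZ$, and so define a relative class.

On the generic fibre, the lift at $z$ is a cocycle $(\kappa_2(z),\rho_z)$, where $\rho_z$ has values in $V^\vee$ and $d\rho_z=-c\cup\kappa_2(z)$. It describes a representation $M_z$ with graded pieces $\Q_p,V,V^\vee$. This comes from a $p$-divisible group over $\Z_p$, so it is crystalline. The relative class restricts to $(c\cup\kappa_2,(-\rho_z))$ on $(C,Z)$. Multiplying by $\kappa_1$, we find
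\[
\omega_Z-r_Z(\theta)=\partial\big(c\cup\nu_z+\rho_z\cup\kappa_1(z)\big).
\]

Put $\beta:=\kappa_2(z)$, and let $\widetilde E$ be the extension of $E_\beta$ by $\Q_p(1)$ on which
\[
\sigma(x,w,t)=\big(\sigma x,\ \sigma w+\beta(\sigma)\sigma x,\ \sigma t+c(\sigma)\sigma w+\rho_z(\sigma)\sigma x\big).
\]
The maps $V\otimes V\to W$ and $V^\vee\otimes V\to\Q_p(1)$ exhibit $\widetilde E$ as a quotient of $M_z\otimes V$. So $\widetilde E$ is de Rham, and $H^1_e(F,\widetilde E)\to H^1_e(F,E_\beta)$ is surjective, by functoriality of the exponential map. By Lemma \ref{lem:nu}, the connecting map of $\widetilde E$ therefore kills the class of $(\kappa_1(z),\nu_z)$. But it sends this cocycle to $c\cup\nu_z+\rho_z\cup\kappa_1(z)$. This proves the claim.

\emph{Step 3: choosing the curve.} Suppose $u\neq0$. Then $\cL_u$ is not numerically trivial, so $\cL_u\cdot A\neq0$ for some very ample class $A$ on $\cY_k$. Choose $e$ such that $e\Theta-A$ is very ample. For large $m$ there are smooth curves $\gamma\in|mA|$ and $\gamma'\in|m(e\Theta-A)|$ which cross transversally at $\overline o$. Being smooth and ample, they are irreducible.

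Choose formal coordinates $t_1,t_2$ on $\cY$ along the section $o$, and a trivialisation of the line bundle there, so that the equation of $\gamma+\gamma'$ is $t_1t_2$ modulo $p$. For large $m$, Serre vanishing allows us to lift this equation to a section of $\cO_{\cY}(me\Theta)$ of the form
\[
t_1t_2+pt_1+p^2t_2+pq=(t_1+p^2)(t_2+p)-p^3+pq,\qquad q\in(t_1,t_2)^3 .
\]
Changing it modulo $p^4$, we may assume that it defines a test curve $C$ over $K$. Its critical value near $\overline o$ is congruent to $-p^3$ modulo $p^4$. So the completed local ring at $\overline o$ of the closure of $C$ is $\Z_p[[x,y]]/(xy-p^3)$.

Let $\cC$ be the minimal desingularisation of this closure. Over $\overline o$ it has a chain of two $(-2)$-curves $\Gamma_1,\Gamma_2$ of multiplicity one, joining $\gamma$ to $\gamma'$. They meet the sections $(x,y)=(p,p^2)$ and $(p^2,p)$. All components other than $\gamma$ and $\gamma'$ are contracted in $\cY$, so $\theta$ has degree zero on them.

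Apply Proposition \ref{prop:vertical} with $C^\circ=C(F)$. The function $\Phi\cdot z$ is affine and locally constant, hence constant. After subtracting a multiple of the fibre, $\Gamma_1$ and $\Gamma_2$ have coefficient zero in $\Phi$. As $\Phi\cdot\Gamma_1=\Phi\cdot\Gamma_2=0$, so do $\gamma$ and $\gamma'$. Hence $\Phi=0$ by $(*)$. It follows that $0=\deg_\gamma\theta=\pm m\,\cL_u\cdot A$, a contradiction.
\end{proof}

\subsection{Proof of the spanning statement}
\begin{lemma}\label{lem:trace}
Under the hypothesis of Theorem \ref{thm:main}(1), a class in $H^1(K,U)$ which is trivial at almost all primes is zero.
\end{lemma}
\begin{proof}
Restriction being injective, we may assume that $\End(J)\otimes\Q$ has centre $\Q$ over $K$. By \cite{Fal}, $V$ is semisimple with commutant $\End(J)\otimes\Q_p$. So over a finite extension $E$ of $\Q_p$ it is a sum of copies of one absolutely irreducible representation $(\varrho,V_0)$. As $U$ is a summand of $\End(V)$, it suffices to treat a cocycle $a$ of $G_{K,S}$ with values in $\End(V_0)$.

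The map $\sigma\mapsto a(\sigma)\varrho(\sigma)$ extends linearly to a derivation $a':E[G_{K,S}]\to\End(V_0)$. Its trace vanishes at almost all Frobenius elements, where $a'$ is a commutator, and hence everywhere by Chebotarev's theorem. If $\varrho(x)=0$, then $\Tr(a'(x)\varrho(y))=\Tr a'(xy)=0$ for all $y$, so $a'(x)=0$ by Burnside's theorem. Thus $a'$ descends to a derivation of the matrix algebra $\End(V_0)$. Such a derivation is inner, so $a$ is a coboundary.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:span}]
If $(B,0)$ annihilates $\cS$, then $B=0$ by Lemma \ref{lem:B}. This proves (3). Now let $(B,c)$ annihilate $\cS$. In case (1), Proposition \ref{prop:away} and Lemma \ref{lem:trace} give $c=0$, and hence $B=0$. In case (2), $B=0$ by Lemma \ref{lem:f}, and $c_v$ annihilates $H^1_g(K_v,W)$ for every $v$ by Propositions \ref{prop:away} and \ref{prop:p}. So $(B,c)$ annihilates $\cT\oplus\cH$.
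\end{proof}

\section{The algorithm}\label{sec:alg}
Let $T:=T_pJ$, let $W_0$ be the image of $T^{\otimes2}$ in $W$, and let $U_0:=\Hom(W_0,\Z_p(1))$. Put
\[
\Lambda_n:=H^1(G_{K,S},U_0/p^n),\qquad \Lambda:=H^1(G_{K,S},U_0)=\varprojlim\Lambda_n .
\]
The norm in Theorem \ref{thm:main} is $\|\phi\|:=\sup_{c\in\Lambda}|\phi(c)|_p$.

The geometric N\'eron--Severi group of a variety in characteristic zero satisfying the Tate conjecture for divisors can be computed \cite{PTvL}. By \cite{Fal} this applies to $Y$, so the finite Galois modules $U_0/p^n$ can be computed. The finite groups $\Lambda_n$ can then be computed, with representing cocycles, by the Hermite--Minkowski theorem (see \cite{Eti} for a more efficient method). We do not claim that $\Lambda$, or even its rank, can be computed.

\begin{definition}\label{def:comp}
A $p$-adic number is \emph{computable} if it is given by a procedure which approximates it to any prescribed precision. An element $\phi\in\hH$ is \emph{computable} if it is given by an integer $m\geq1$ and a procedure which lists compatible homomorphisms $\phi^{(n)}:\Lambda_n\to\Z/p^n$ with limit $m\phi$.
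\end{definition}

\begin{lemma}\label{lem:comp}
Let $\xi=\sum_ia_i\,P_i\otimes Q_i$, with $P_i,Q_i\in J(K^{\mathrm{ad}})$ and computable $a_i\in\Q_p$. If $\tau(\xi)=0$, then $\hh(\xi)$ is independent of the splittings, and is computable from these data.
\end{lemma}
\begin{proof}
Choose a totally imaginary admissible Galois extension $L$ over which the points are defined, and replace $\xi$ by its average under $\Gal(L|K)$. Its image in $H^1(L_w,V)^{\otimes2}$ is then $\tau(\xi)_v=0$ for every $w\mid v\mid p$.

For $w\mid p$, use the formal group to choose an open subgroup of $J(L_w)$ isomorphic to $\Z_p^g$, with a basis of algebraic points. For the other $w$ above $S$, choose an open subgroup of $J(L_w)$ of pro-order prime to $p$, and let the basis be empty. Multiplying $\xi$ by an integer, we may assume that $a_i\in\Z_p$ and that all the points lie in these subgroups.

Let $\alpha_i,\beta_i$ be $T$-valued Kummer cocycles of $P_i,Q_i$. At each $w$ above $S$ we can write
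\[
\alpha_i=\alpha_i^\circ+d\eta_i,\qquad\beta_i=\beta_i^\circ+d\eta_i',
\]
where $\eta_i,\eta_i'\in T$, and $\alpha_i^\circ,\beta_i^\circ$ are $\Z_p$-linear combinations of fixed Kummer cocycles of the basis points. The solutions are unique. By compactness, all solutions modulo a sufficiently high power of $p$ have the same reduction modulo $p^n$, so these reductions can be computed.

In \eqref{eq:star}, the terms involving $\nu$ of the basis cocycles cancel on summing over $i$, because $\xi$ is zero at $w$. Hence
\[
\sum_ia_i\,\nu(\alpha_i,\beta_i)\equiv\nu_w:=\sum_ia_i\,(\beta_i\cup\eta_i-\eta_i'\cup\alpha_i^\circ).
\]
The cochain $\nu_w$ has values in $W_0$, does not involve the splitting, and can be computed modulo $p^n$.

Let $c$ be a cocycle representing an element of $\Lambda_n$. Since $H^3(G_{L,S},\mu_{p^n})=0$, a search through cochains on finite quotients of $G_{L,S}$ finds $\epsilon$ with $d\epsilon=\sum a_i\,c\cup\beta_i\cup\alpha_i$. Put
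\[
\phi^{(n)}(c):=\sum_w\inv_w(\epsilon-c\cup\nu_w)\in\Z/p^n .
\]
This is a sum of local invariants of explicit Brauer classes, so it can be computed. As in Proposition \ref{prop:ext}, the $\phi^{(n)}$ are well defined compatible homomorphisms. By \eqref{eq:hhat}, their limit is $[L:K]\,\hh(\xi)$.
\end{proof}

\begin{lemma}\label{lem:test}
Let $\phi,\phi_1,\dots,\phi_k\in\hH$ be computable.
\begin{enumerate}
\item There is a procedure which terminates if and only if $\|\phi\|\leq p^{-t}$.
\item There is a procedure which terminates if and only if $\phi_1,\dots,\phi_k$ span $\hH$. In that case one can find computable $a_i$ with $\phi=\sum a_i\phi_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
By rescaling, assume that $m=1$ in Definition \ref{def:comp} for each element. In (1) we may take $t\geq1$. By compactness, $\phi$ is divisible by $p^t$ on $\Lambda$ if and only if $\phi^{(n)}$ vanishes modulo $p^t$ for some $n\geq t$. So we search for such an $n$.

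For (2), search for $1\leq t\leq n$ such that $p^{t-1}$ kills the image of $\bigcap_i\ker\phi_i^{(n)}$ in $\Lambda_t$. If the $\phi_i$ span, their common kernel in $\Lambda$ is finite, and such a pair exists by compactness.

Conversely, suppose that a pair has been found. If $c\in\Lambda$ is primitive modulo torsion, it has order $p^t$ in $\Lambda/p^t\subset\Lambda_t$, so some $\phi_i(c)$ is nonzero modulo $p^n$. Thus $(\phi_i):\Lambda/\mathrm{tors}\to\Z_p^k$ is injective, with elementary divisors dividing $p^n$. Dually, $\sum\Z_p\phi_i$ contains every element of norm at most $p^{-n}$. In particular the $\phi_i$ span.

Moreover, if $\|\phi\|\leq p^{-e}$, there are $q_i\in p^{e-n}\Z$ with $\|\phi-\sum q_i\phi_i\|\leq p^{-e-1}$, and (1) lets us find them by search. Iterating from $e=0$ gives series for the $a_i$ which converge at a known rate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
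We first remove $\Delta(b)$, as in \cite{Dog}. Apply Lemma \ref{lem:move} to $X$ at the primes above $p$, and then weak approximation to a linear system $|mP_1+m'b|$. This shows that there are $m\geq1$ and $Q_j\in X(K^{\mathrm{ad}})$ with $mP_1=\sum_j(Q_j-b)$, and we find them by search. By bilinearity,
\[
\hh(P_1,P_2+\Delta(b))=\frac1m\sum_jh(Q_j)+\hh(\xi),\qquad\xi:=P_1\otimes P_2-\frac1m\sum_j(Q_j-b)^{\otimes2}.
\]
So by Lemma \ref{lem:div}, any test divisors $D_i$ and coefficients $\lambda_i$ give an identity \eqref{eq:main} with $\varepsilon=\hh(\xi-\sum\lambda_i[D_i])$. We will always arrange that $\tau(\xi-\sum\lambda_i[D_i])=0$. By the proof of Lemma \ref{lem:comp}, $\varepsilon$ is then the same for all splittings.

The test divisors can be enumerated, say as $D_1,D_2,\dots$, and the coordinates of $\tau([D_i])$ can be computed from $p$-adic logarithms. By Proposition \ref{prop:span}(3), some of these vectors form a basis of $\cT$. Nonvanishing of a determinant is visible at finite precision, so we can find such a basis. After renumbering it is given by $D_1,\dots,D_r$. For a tensor $\xi'$ put
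\[
\xi'^{\flat}:=\xi'-\sum_{i\leq r}t_i[D_i],\qquad\text{where }\tau(\xi')=\sum_{i\leq r}t_i\,\tau([D_i]).
\]
By Lemma \ref{lem:comp}, the elements $\phi:=\hh(\xi^\flat)$ and $\phi_i:=\hh([D_i]^\flat)$ are computable. Taking $\varepsilon=\phi$ proves (3).

The $\phi_i$ span the kernel of $\cS\to\cT$. In case (1) this kernel is $\hH$, and $\hH=\cH$, so $h$ is everywhere defined by Proposition \ref{prop:ext}. Run the procedure of Lemma \ref{lem:test}(2) on $\phi_1,\dots,\phi_k$ for all $k\geq r$ in parallel. It terminates for some $k$, which does not depend on $P_1,P_2$. We then write $\phi=\sum_{i\leq k}a_i\phi_i$. The tensor $\xi^\flat-\sum a_i[D_i]^\flat$ is killed by both $\tau$ and $\hh$, which gives an identity with $\varepsilon=0$.

In case (2) the $\phi_i$ span $\cH$. If an identity with $\varepsilon=0$ exists, its right hand side lies in $\cH$, so the height is defined by Proposition \ref{prop:ext}. Conversely, if the height is defined then $\phi\in\cH$. So $\phi$ is a $\Q_p$-linear combination of the $\phi_i$, which gives an identity with $\varepsilon=0$. In particular there is a finite rational combination with $\|\phi-\sum q_i\phi_i\|\leq p^{-n}$. We find one by running the procedure of Lemma \ref{lem:test}(1) on all rational combinations in parallel.
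\end{proof}

\section{An example}
Let $X/\Q$ be a curve $y^2=f(x)$ with a rational point, where $f$ has degree $d\geq5$ and Galois group $S_d$ or $A_d$. By Zarhin's theorem \cite{Zar}, $\End(J_{\overline\Q})=\Z$. So Theorem \ref{thm:main}(1) applies at every prime $p$.

Consider for instance the curve $y^2-y=x^5-x$, whose rational points Dogra has determined using generalised heights (see \cite[\S1.1]{Dog}). Here $f=4x^5-4x+1$. Its $2$-adic Newton polygon is a single segment of slope $2/5$, so $f$ is irreducible. It has exactly three real roots, so its Galois group is $S_5$. Thus, for every $p$, the generalised height pairing of this curve is everywhere defined. Its values on $J(\Q)\times J(\Q)$ are computable linear combinations of heights of points of $X$ and of a fixed finite list of principal divisors.

The target is not zero. For $W=\wedge^2V/\Q_p(1)$, the $(-1)$-eigenspace of complex conjugation on $U$ has dimension two, so $\dim\cH=\dim H^1(\Q,U)\geq2$ by the global Euler characteristic formula.

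\section{Other remarks}
\subsection{The domain of definition}
By duality, $\hH/\cH$ is dual to the space of classes in $H^1(K,U)$ which are trivial away from $p$ and lie in $H^1_e$ above $p$. This is a subspace of $H^1_f(K,U)$, which the Bloch--Kato conjectures predict to be zero. Whenever it is zero and $X$ has good reduction above $p$, the proof of Theorem \ref{thm:main}(1) applies unchanged and gives an exact formula.

We have not proved that $h$ is everywhere defined for every curve. The argument of Lemma \ref{lem:trace} says nothing about a summand of $U$ such as $\Hom(V_A,V_{A'})$, for geometrically non-isogenous simple factors $A$ and $A'$ of $J$.

\subsection{Equations for rational points}
For writing down equations, the domain of $h$ is no longer an issue. For $z\in X(K)$, Proposition \ref{prop:ext} says that the sum of the local heights of $z$ is $\hh(z-b,z-b+\Delta(b))$. This can be expanded bilinearly in terms of a basis of $J(K)\otimes\Q$, and Theorem \ref{thm:main}(3) expresses each coefficient in terms of heights of points on curves and a computable remainder. Whether the resulting equations have finitely many solutions is a separate question, on which we say nothing.

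\subsection{Efficiency}
As in \cite{Dog}, the curves are found by exhaustive search, and we have no bound on the running time. The proof of Proposition \ref{prop:span} does however indicate where to look. The curves it uses are cut out by $v$-adically open conditions, such as having a prescribed component in their reduction, rather than by the requirement that they carry a particular rational equivalence.

\end{document}
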